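\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[The]{Definition}
\newtheorem{Exam}[The]{Example}
\newtheorem{Not}[The]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[The]{Remark}
\def\L{\mathbf L}\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\R{\mathbf R}\def\N{\mathbf N}
\def\J{\mathcal J}\def\I{\mathcal I}\def\U{\mathcal U}\def\W{\mathcal W}
\def\a{\alpha}\def\s{\sigma}\def\t{\tau}\def\one{\mathbf 1}
\def\Pg{P_{\mathrm{geom}}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\inte}{int}

\title[Motivic Poincar\'e series of toric varieties]{Motivic Poincar\'e series of toric varieties: arbitrary characteristic and actual poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
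\maketitle

{\em Abstract}. We describe the geometric motivic Poincar\'e series of an affine toric variety of dimension $d$ over any field. The series is rational, and a denominator is read from the facets of explicit polyhedra. This extends a theorem proved by Cobo Pablos and Gonz\'alez P\'erez in characteristic zero. The poles have order at most $d$, and at most $d-1$ in characteristic zero if $d\geq2$. Both bounds are sharp, and for every toric variety we determine the exponents at which they are attained. In particular we find the actual pole exponents of all toric surfaces in characteristic zero. For fixed $d$ the order at every exponent can be computed in polynomial time.

\section*{Introduction}

Let $S$ be a variety over a field $K$, with a rational point $0$. The $s$-jets of the arcs of $S$ centered at $0$ form a constructible set $j_s(H(S)_0)$. The {\em geometric motivic Poincar\'e series} of the germ is
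\[
\Pg(T)=\sum_{s\geq0}[j_s(H(S)_0)]\,T^s\in K_0(\mathrm{Var}_K)[[T]].
\]
In characteristic zero Denef and Loeser \cite{DL} showed that it becomes rational once the class $\L$ of the affine line is inverted. Their method does not apply in positive characteristic, and it gives little information on the poles.

For normal toric surfaces the series was computed by Lejeune-Jalabert and Reguera \cite{LR}, and in another way by Nicaise \cite{Ni}. Cobo Pablos and Gonz\'alez P\'erez treated an arbitrary affine toric variety $Z^\Lambda$. They obtained a set of candidate poles from the Newton polyhedra of the logarithmic jacobian ideals \cite[Theorem 4.9 and Corollary 4.10]{CG}, and proved a similar result for the arithmetic series \cite{CG2}. To our knowledge \cite{CG} is still the most general result on the geometric series of toric varieties. It requires characteristic zero, and it does not say which candidates are poles. We deal with both points.

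In characteristic $p$ the formulas of \cite{CG} do not hold, because a $p$-th power of a series is known to higher precision than the series itself. For instance, the series of the cusp in characteristic two has the new factor $1-\L T^4$ in its denominator. We show that the jets of an orbit of arcs are measured by the $p$-adic singular values of a weighted matrix of generators of $\Lambda$. The sum of these values is a convex function, so it defines a polyhedron. Its facets give a denominator over any field (Theorem \ref{main}). We deduce for which primes the series is the same as in characteristic zero (Corollary \ref{compare}).

A factor $1-\L^aT^b$ has {\em exponent} $a/b$. On the actual poles we prove the following, with no normality or genericity hypothesis.
\begin{itemize}
\item The poles have order at most $d=\dim Z^\Lambda$, and we find all exponents of order $d$. For $d\geq2$ these exist only in positive characteristic (Theorem \ref{orderd}).
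\item In characteristic zero we find all exponents of order $d-1$ (Theorem \ref{top}), and all pole exponents of a toric surface (Theorem \ref{surface}).
\item For fixed $d$ and in any characteristic, all pole exponents and their orders are computable in polynomial time. If $d$ varies the problem is NP-hard (Theorem \ref{algo}).
\end{itemize}
One might expect, as for normal surfaces, that every facet with non-integral exponent gives a pole. This is false. The contribution of such a facet can vanish, and two non-zero contributions can cancel (Section \ref{examples}). For the poles of non-maximal order we have in general only the algorithm, and no closed criterion. We also do not separate the different poles with a given exponent.

We follow the plan of \cite{CG}, from which we take the decomposition by orbit closures, the greedy choice of generators and the use of projections of cones. The orbits of arcs were described by Ishii \cite{Is}. Lemma \ref{singular} adapts Weyl's majorization argument \cite{We}. Expanding the generating function of a cone in a chosen direction is a device familiar from the Lawrence--Varchenko decomposition.

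Section \ref{notations} fixes the notations and Section \ref{statements} contains the statements. We study the polyhedron in Section \ref{convex}, the jets of orbits in Section \ref{orbits} and the decomposition of the series in Section \ref{cells}. The main results are proved in Sections \ref{anyp}, \ref{zero} and \ref{computing}. Section \ref{genfun}, on generating functions, depends only on Section \ref{notations}. Examples are given in Section \ref{examples}.

\section{Toric varieties and poles}\label{notations}

The field $K$ has characteristic $p\geq0$. We denote by $|\cdot|$ the $p$-adic absolute value of $\Q$, which is the trivial one if $p=0$. The norm $|u|$ of a lattice vector is the largest absolute value of its coordinates in any basis. The interior of a cone means its relative interior.

\begin{Not}
Let $\Lambda$ be a finitely generated semigroup which generates a lattice $M$ of rank $d\geq1$, and such that $\s^\vee=\R_{\geq0}\Lambda$ is strictly convex. Its minimal generators are $e_1,\dots,e_n$. The dual lattice is $N$ and the dual cone is $\s$. From now on $\Pg$ is the series of $Z^\Lambda=\mathrm{Spec}\,K[\Lambda]$ at its zero-dimensional orbit. For a face $F$ of $\s^\vee$ the semigroup $\Lambda_F=\Lambda\cap F$ is always considered in its own lattice $\Z\Lambda_F$.

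The {\em logarithmic jacobian ideal} $\J_k$ is the monomial ideal given by the sums of $k$ linearly independent generators. For $\nu\in\s$ let $o_k(\nu)$ be the least value of $\nu$ on these sums, and put $\phi_k=o_k-o_{k-1}$, where $o_0=0$. Let $\Sigma_k$ be the dual fan of the Newton polyhedron of $\J_k$. The set $B(\Lambda)$ of \cite{CG} consists of $(d,1)$ and the pairs $(k\phi_k(\nu)-o_k(\nu),\phi_k(\nu))$, where $\nu$ is the primitive vector of a ray of one of $\Sigma_1,\dots,\Sigma_k$, interior to $\s$ if $k<d$.
\end{Not}

The subring $\Z[\L]$ of $K_0(\mathrm{Var}_K)$ is a polynomial ring, as the virtual Poincar\'e polynomial shows. All our rational functions of $\L$ and $T$ have as denominator a product of monomials and binomials $1-\L^iT^j$.

\begin{definition}
Let $\a=a/b$ be in lowest terms, $b>0$, and put $y=\L^aT^b$. The {\em order} $\ord_\a R$ of a rational function $R$ is the largest multiplicity of a cyclotomic polynomial in $y$ in its reduced denominator. We call $\a$ a {\em pole exponent} if $\ord_\a\Pg>0$. The {\em depth} of a monomial $\L^iT^j$ is $\a j-i$.
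\end{definition}

Suppose that $\ord_\a R\leq m$, with $m\geq1$. Expand the factors $(1-y^c)^{-1}$ of $R$ in increasing powers of $y$, and the other factors in geometric series of increasing depth. In a fixed depth, the coefficient of $\L^iT^j$ is for $j\gg0$ a quasi-polynomial in $j$ of degree $<m$. Let $\theta(i,j)$ be its coefficient of $j^{m-1}$, extended by periodicity to all monomials of that depth. We call
\[
S_m^+(R)=\sum\theta(i,j)\L^iT^j
\]
the {\em symbol} of $R$. Using decreasing depth we get $S_m^-(R)$. If $R$ is multiplied by a function of order zero, its symbols are multiplied by the corresponding expansions of that function. Moreover
\begin{equation}\label{symbol}
\ord_\a R<m\iff S_m^+(R)=0\iff S_m^-(R)=0.
\end{equation}
Indeed, choose $Q$ such that $R_0=(1-y^Q)^mR$ has order zero. A symbol vanishes if and only if $1-y^Q$ divides the part of each depth of the expansion of $R_0$. The denominator of $R_0$ is invertible in the ring of these expansions, so this means that $1-y^Q$ divides its numerator.

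For a monomial $\xi\neq1$ of depth zero we put $\delta(\xi)=\sum_{j\in\Z}\xi^j$.

\section{Statement of the main results}\label{statements}

Put $\hat N=N\times\Z$ and $\hat\s=\s\times\R_{\geq0}$. We write $x=(\nu,r)$ for the points of $\hat\s$. The coordinate $r$ corresponds to jets modulo $t^r$.

\begin{definition}
A {\em sequence} is a tuple $I=(i_1,\dots,i_j)$, $j\geq0$, such that $e_{i_1},\dots,e_{i_j}$ are linearly independent. Let $q_l$ be the largest power of $p$ dividing the class of $e_{i_l}$ in the lattice $M/(M\cap\sum_{m<l}\Q e_{i_m})$. If $p=0$ let $q_l=1$. We set
\[
c_l(I,x)=\frac{r-\nu(e_{i_l})}{q_l},\qquad D_I(x)=\sum_lc_l(I,x),\qquad D(x)=\max_ID_I(x).
\]
The sequence $I$ is {\em optimal} at $x$ if $D_I(x)=D(x)$. The function $-D$ is the support function of the polyhedron
\[
\mathcal N=\mathrm{conv}\Big\{\sum_lq_l^{-1}(e_{i_l},-1)\Big\}_I+(\s^\vee\times\R_{\geq0}).
\]
We denote by $\hat\Sigma$ its dual fan, which subdivides $\hat\s$.
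\end{definition}

\begin{definition}
For $x\in\hat\s$ put $a_i=\max(0,r-\nu(e_i))$. Let $V_x$ be the span of the $e_i$ with $a_i>0$. Its dimension $k$ is the {\em rank} of $x$. The {\em singular values} $s_1,\dots,s_k$ of $x$ are defined by
\[
s_1\cdots s_j=\max_{i_1<\dots<i_j}a_{i_1}\cdots a_{i_j}\,|e_{i_1}\wedge\dots\wedge e_{i_j}|.
\]
The point $x$ is {\em admissible} if $\nu\in\inte\s$ and $V_x$ meets $\inte\s^\vee$. If $\rho$ is a ray of $\hat\Sigma$, we denote by $x_\rho$ its first non-zero lattice point with integral singular values.
\end{definition}

\begin{The}\label{main}
Over any field we have $\Pg=\sum_FP(\Lambda_F)$, where $F$ runs through the faces of $\s^\vee$, $P(0)=(1-T)^{-1}$ and
\begin{equation}\label{formula}
P(\Lambda)=\sum(\L-1)^k\,\L^{\lceil s_1\rceil+\dots+\lceil s_k\rceil-k}\,T^{r-1}.
\end{equation}
This sum runs through the distinct values of $(a_1,\dots,a_n,r)$ at the admissible points of $\hat N$. There is $Q_\Lambda\in\Z[\L,T]$ such that
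\begin{equation}\label{denominator}
P(\Lambda)=Q_\Lambda\prod_\rho\big(1-\L^{D(x_\rho)}T^{r(x_\rho)}\big)^{-1},
\end{equation}
with one factor for each ray $\rho$ of $\hat\Sigma$ not contained in $r=0$.
\end{The}

If $p=0$ the pairs $(D(x_\rho),r(x_\rho))$ belong to $B(\Lambda)$ (Remark \ref{old}). Equal factors coming from different rays must be kept (Example \ref{ex0}).

Let $\J_{d,p}\subset\J_d$ be the ideal given by the sums of $d$ generators whose determinant is prime to $p$. It was introduced in \cite{DJN} to describe the Nash blowing up.

\begin{Cor}\label{compare}
The series $\Pg\in\Z[\L][[T]]$ is the same in characteristics $p>0$ and zero if and only if, for each face $F\neq0$, the ideals $\J_{\dim F,p}$ and $\J_{\dim F}$ of $\Lambda_F$ have the same Newton polyhedron.
\end{Cor}

Given $\a$, we say that a cone is {\em level} if $D=\a r$ on it.

\begin{The}\label{orderd}
Over any field, $\ord_\a\Pg\leq d$ for all $\a$, and $\ord_d\Pg=1$.
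\begin{enumerate}
\item[(i)] If $d\geq2$, then $\ord_\a\Pg=d$ if and only if $\hat\Sigma$ has a level cone of dimension $d$ whose interior points have rank $d$. This never happens if $p=0$.
\item[(ii)] If $d=1$ and $0<e_1<\dots<e_n$, the non-zero pole exponents are $1$ and the positive values of $\nu\mapsto\max_i|e_i|(1-e_i\nu)$ at its break points $\nu>0$. Zero is a pole exponent if and only if $e_1|e_1|\neq1$.
\end{enumerate}
\end{The}

The order $d$ occurs for all $p>0$ and all $d$ (Example \ref{exp}).

\begin{definition}\label{critical}
Let $p=0$, $d\geq2$ and $0<\a<d-1$. A {\em critical cone} of exponent $\a$ is a level cone $\t\in\hat\Sigma$ of dimension $d-1$ whose interior points $x=(\nu,r)$ have rank $d-1$. By Lemma \ref{structure}, the bases of the hyperplane $V=V_x$ formed by generators, on whose sum $\nu$ is least, all have the same sum $e$. By the same lemma the generators $e_i\notin V$ with $\nu(e_i)=r$ have as convex hull a segment $[f,f']$, which is not parallel to $V$.

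We call $\t$ {\em two-sided} if $V$ separates $f$ and $f'$. Otherwise $\t$ is {\em one-sided}, and $f$ denotes the end farther from $V$. We call $\t$ {\em split} if
\[
M=(M\cap V)\oplus(M\cap\Q(f-f')).
\]
Put $\Delta(e,f)=\{(\mu(e),\mu(f))\mid\mu\in N\}\subset\Z^2$. The vectors $\mu$ with $\mu(f)=\mu(f')$ give a subgroup $\Z(A,B)$, with $A,B>0$. We define a periodic function on $\Z^2$ by
\[
\Theta_\t=\begin{cases}
\one_{\Delta(e,f)}+\one_{\Delta(e,f')}-\one_{A\Z\times\Z}-\one_{\Z\times B\Z}&\text{if $\t$ is two-sided,}\\
\one_{\Delta(e,f)}-\one_{\Delta(e,f')}&\text{if $\t$ is one-sided.}
\end{cases}
\]
Finally, $v(\t)$ is the volume of $\t\cap\{r=1\}$ for the lattice $N\cap(f-f')^\perp$. It equals $1$ if $d=2$.
\end{definition}

\begin{The}\label{top}
Let $p=0$ and $d\geq2$. The pole exponents belong to $[0,d-1]\cup\{d\}$.
\begin{enumerate}
\item[(i)] The orders at $0$ and $d-1$ are at most one. The number $d-1$ is a pole exponent if and only if $Z^\Lambda$ is singular in codimension one.
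\item[(ii)] Let $0<\a<d-1$. Then $\ord_\a\Pg<d-1$ if and only if all two-sided critical cones of exponent $\a$ are split and
\begin{equation}\label{balance}
\sum_\t v(\t)\,\Theta_\t=0,
\end{equation}
where $\t$ runs through all the critical cones of exponent $\a$.
\end{enumerate}
\end{The}

\begin{Cor}\label{normal}
Suppose in addition that the $e_i$ are primitive vectors, as they are when $Z^\Lambda$ is normal. A non-integral $\a$ has order $d-1$ if and only if it is the exponent of a critical cone.
\end{Cor}

For $d=2$ the critical cones are easy to list. Take $\nu\in\inte\s$, a generator $e$ on which $\nu$ is least, and the least value $r$ of $\nu$ on the generators outside $\Q e$. Then $(\nu,r)$ spans a critical ray exactly when $r>\nu(e)$ and $r$ is attained by at least two of these generators. Its exponent is $1-\nu(e)/r$.

\begin{The}\label{surface}
Let $p=0$ and $d=2$. All poles are simple, and the pole exponents are exactly the following:
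\begin{enumerate}
\item[(i)] $2$;
\item[(ii)] $1$, if the singular locus contains a curve;
\item[(iii)] each $\a\in(0,1)$ which has a two-sided critical ray that is not split, or for which (\ref{balance}) fails;
\item[(iv)] $0$, unless every compact edge of the Newton polygon of $\J_1$ satisfies (a) and (b) below. Here $\ell$ is the lattice length of the edge and $A$ is its lattice distance to the origin.
\begin{enumerate}
\item[(a)] For each end of the edge, the next lattice point on the edge lies in $\Lambda$.
\item[(b)] Either $A=1$, or $\ell\equiv1\bmod A$ and the edge meets a ray $F$ of $\s^\vee$ for which the curve $Z^{\Lambda_F}$ has multiplicity $A$.
\end{enumerate}
\end{enumerate}
\end{The}

\begin{The}\label{algo}
For fixed $d$ there is a polynomial time algorithm which, given $p$ and $e_1,\dots,e_n$ in binary, lists the pole exponents with their orders. If $d$ is part of the input, it is NP-hard to decide whether a given number is a pole exponent, even for $p=0$ and $Z^\Lambda$ normal.
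\end{The}

\section{Convexity properties of the polyhedron $\mathcal N$}\label{convex}

\begin{Lem}\label{singular}
Let $x\in\hat\s$ have rank $k$, and put $s_m=0$ for $m>k$.
\begin{enumerate}
\item[(i)] There are a sequence $I$ of length $k$ and a basis $u_1,\dots,u_d$ of $M$ such that, writing $e_i=\sum_me_{i,m}u_m$, we have
\[
a_i|e_{i,m}|\leq s_m\ \text{ for all }i,m,\qquad e_{i_l,m}=0\ \text{ for }m>l,\qquad c_l(I,x)=a_{i_l}|e_{i_l,l}|=s_l.
\]
\item[(ii)] We have $D(x)=s_1+\dots+s_k$. A sequence $J$ is optimal if and only if the non-zero $c_l(J,x)$ are a permutation of $s_1,\dots,s_k$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Choose $i_1,\dots,i_k$ successively, so that $c_l=a_{i_l}/q_l$ is as large as possible. Divisibility is preserved in a quotient, so $c_1\geq\dots\geq c_k>0$. Take a basis such that $u_1,\dots,u_l$ and $e_{i_1},\dots,e_{i_l}$ have the same span for all $l\leq k$. Then $q_l^{-1}=|e_{i_l,l}|$. By the choice of $i_m$ we have $a_i|e_{i,m}|\leq c_m$ for $m\leq k$, and $a_ie_{i,m}=0$ for $m>k$. By the ultrametric inequality every weighted minor of size $j$ is at most $c_1\cdots c_j$. The indices $i_1,\dots,i_j$ attain this bound, hence $c_l=s_l$.

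(ii) For any sequence the norm of the exterior product is $\prod q_l^{-1}$, and deleting terms cannot increase the remaining $q_l$. Let $b_1\geq\dots\geq b_{k'}$ be the positive numbers among the $c_l(J,x)$. It follows that $k'\leq k$ and $b_1\cdots b_j\leq s_1\cdots s_j$ for $j\leq k'$. Hence
\[
\sum_{l\leq k'}(s_l-b_l)\geq\sum_{l\leq k'}b_l\log(s_l/b_l)\geq0.
\]
The second inequality is obtained by Abel summation. The first one is strict unless $b_l=s_l$ for all $l\leq k'$. Together with (i) this proves (ii).
\end{proof}

Let $\I(x)$ be the set of optimal sequences of minimal length. By the lemma this length is the rank of $x$, and each $I\in\I(x)$ gives a basis of $V_x$. The set $\I(x)$ is determined by $(a_1,\dots,a_n)$. It is also constant on the interior of each cone of $\hat\Sigma$.

In the rest of this section $p=0$. Let $x=(\nu,r)$, with $r>0$, be interior to $\t\in\hat\Sigma$. Write $e_I=\sum_le_{i_l}$. A {\em top generator} is a generator $f\notin V_x$ with $\nu(f)=r$. Up to order, an optimal sequence consists of a member of $\I(x)$ and of top generators which are independent modulo $V_x$. So the linear span $\R\t$ is the set of $(\mu,r')$ such that
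\begin{align}
&\mu(e_I-e_J)=0\ \text{ for }I,J\in\I(x),\qquad\mu(e_i)=0\ \text{ if }\nu(e_i)=0,\label{low}\\
&\mu(f)=r'\ \text{ for all top generators }f.\label{high}
\end{align}
The equations (\ref{low}) involve only $\mu|_{V_x}$. If $x$ has rank $d$ then $(0,1)\in\R\t$, so $\t$ can be level only for $\a=d$.

\begin{Lem}\label{structure}
Let $0<\a<d-1$ and $\beta=d-1-\a$. Suppose that $\t$ is level and $x$ has rank $d-1$. Then $\dim\t\leq d-1$. If equality holds then $\nu\in\inte\s$, the vector $e=e_I$ does not depend on $I\in\I(x)$, and the convex hull of the top generators is a segment $[f,f']$ with $f-f'\notin V_x$. Moreover
\[
\R\t=\{\mu(f)=\mu(f')=r'\},\qquad e=\lambda f+\lambda'f',\qquad\lambda+\lambda'=\beta,\quad\lambda\lambda'\neq0.
\]
\end{Lem}
\begin{proof}
Put $e=e_I$ for some $I\in\I(x)$. The form $\beta r'-\mu(e)$ vanishes on $\R\t$, so $\nu(e)>0$. If there were at most one top generator, we could solve (\ref{low}) and (\ref{high}) with $r'=0$ and $\mu=\nu$ on $V_x$, a contradiction. So there are two of them, and $\dim\t\leq d-1$.

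If equality holds, their two equations define $\R\t$. Every form vanishing on $\R\t$ is then a combination of these. This shows that the top generators are collinear and gives the expression of $e$. We have $\lambda\lambda'\neq0$ since $0\neq e\in V_x$. The plane spanned by $f,f'$ meets $V_x$ in $\Q e$, and $\nu(f-f')=0<\nu(e)$. Hence $V_x\cap\Q(f-f')=0$, and all equations (\ref{low}) are trivial.
\end{proof}

\begin{remark}\label{old}
Let $\t$ be a ray, with $\nu\neq0$. Then $x$ has rank $k<d$. The top generators span $M_\R/V_x$, since otherwise $\R\t$ would contain a non-zero vector $(\mu,0)$. So $r=\phi_{k+1}(\nu)=\phi_d(\nu)$ and $D(x)=d\phi_d(\nu)-o_d(\nu)$. Eliminating $r'$ from (\ref{low}) and (\ref{high}) gives the equations of the span of the smallest cone of $\Sigma_{k+1}$ containing $\nu$. This cone is therefore a ray, and $(D(x_\t),r(x_\t))\in B(\Lambda)$.
\end{remark}

\section{The classes of the jets of the orbits}\label{orbits}

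Images of morphisms are computed on points over algebraically closed fields $\Omega\supset K$. An arc is a homomorphism $h:\Lambda\to(\Omega[[t]],\cdot)$. If it is centered at $0$ and never takes the value zero, then $h(u)=t^{\nu(u)}\omega(u)$ for unique $\nu\in N\cap\inte\s$ and $\omega\in\mathrm{Hom}(M,\Omega[[t]]^*)$. The arcs with a given $\nu$ form an orbit $H^*_\nu$ under the arcs of the torus \cite{Is}. The next result is \cite[Theorem 7.1]{CG} when $p=0$.

\begin{The}\label{jets}
If $(\nu,r)\in\hat N$ is admissible of rank $k$, then $j_{r-1}(H_\nu^*)$ is locally closed. With its reduced structure it is isomorphic to $\mathbf G_m^k\times\mathbf A^{\sum(\lceil s_l\rceil-1)}$.
\end{The}
\begin{proof}
Let $U_a$ be the algebraic group of units of $K[t]/(t^a)$. Consider the jets of $\mathbf A^n$ whose $i$-th coordinate has order $r-a_i$ if $a_i>0$, and is zero otherwise. They form a locally closed subvariety isomorphic to $\prod_{a_i>0}U_{a_i}$. In it, $j_{r-1}(H^*_\nu)$ is the image of the homomorphism
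\[
\mathrm{Hom}(M,U_r)\to\prod_{a_i>0}U_{a_i},\qquad\omega\mapsto(\omega(e_i)).
\]
The source is a $K$-split solvable group. The image of such a group is closed and $K$-split \cite[Theorem 15.4]{Bo}, and a $K$-split solvable group is isomorphic as a variety to the product of a split torus and an affine space \cite[Corollary 14.2.7]{Sp}. The torus has dimension $k$.

It remains to find the codimension of the kernel in the unipotent part. For $\omega\in\mathrm{Hom}(M,1+t\Omega[[t]])$ put $\epsilon(u)=\ord_t(\omega(u)-1)$. Then
\[
\epsilon(u+u')\geq\min(\epsilon(u),\epsilon(u')),\qquad\epsilon(cu)=\epsilon(u)/|c|\quad\text{for }0\neq c\in\Z.
\]
We claim that, with the basis of Lemma \ref{singular},
\[
\epsilon(e_i)\geq a_i\ \text{ for all }i\iff\epsilon(u_m)\geq s_m\ \text{ for all }m.
\]
If $\epsilon(u_m)\geq s_m$ then $\epsilon(e_{i,m}u_m)\geq a_i$ for all $i$. This proves the implication from right to left. For the converse use induction on $l$. The identity $e_{i_l,l}u_l=e_{i_l}-\sum_{m<l}e_{i_l,m}u_m$ gives $\epsilon(e_{i_l,l}u_l)\geq a_{i_l}$, that is, $\epsilon(u_l)\geq s_l$. Thus the kernel is defined by the vanishing of $\sum_{l\leq k}(\lceil s_l\rceil-1)$ coordinates.
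\end{proof}

\section{Decomposition of the series $P(\Lambda)$}\label{cells}

Here $P(\Lambda)$ is defined by (\ref{formula}). A {\em cell} $C$ is the set of admissible points at which $\I(x)$ takes a given value $\I$. The space $V=V_x$ and the rank $k\geq1$ are constant on $C$. Let $\t_C\in\hat\Sigma$ be the cone on which all members of $\I$ are optimal.

\begin{Lem}\label{stable}
We have $C+\t_C\subset C$, and $r>0$ on $\t_C\setminus0$.
\end{Lem}
\begin{proof}
Let $x\in C$ and $x'\in\t_C$. Each $I\in\I$ is optimal at $x+x'$, and all $c_l(I,x+x')$ are positive. So $x+x'$ is admissible of rank $k$. Since $D$ is additive on $\t_C$, a sequence optimal at $x+x'$ is optimal at $x$. Hence $\I(x+x')=\I$. If $(\nu,0)\in\t_C$, the inequalities $c_l\geq0$ show that $\nu$ vanishes on $V$. As $V$ meets $\inte\s^\vee$ we get $\nu=0$.
\end{proof}

Put $\pi(\nu,r)=(\nu|_V,r)$ and $E_C=\pi(C\cap\hat N)$. The vector $(a_1,\dots,a_n,r)$ determines the cell. On $C$ this vector and $\pi(x)$ determine each other. Fix $I\in\I$. The forms $c_l=c_l(I,\cdot)$ factor through $\pi$, and Lemma \ref{singular} gives
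\begin{equation}\label{sumcells}
T\,P(\Lambda)=\sum_C(1-\L^{-1})^k\sum_{\xi\in E_C}\L^{\sum_l\lceil c_l(\xi)\rceil}\,T^{r(\xi)}.
\end{equation}
Let $\Gamma$ be the image by $\pi$ of the monoid of points of $\t_C\cap\hat N$ at which all $c_l$ are integers. By Lemma \ref{stable} we have $E_C+\Gamma\subset E_C$. So Theorem \ref{gf} applies to each inner sum, with the cone $\kappa=\pi(\t_C)$. If $k=d$, then $\pi$ is the identity and $C$ is the interior of $\t_C$.

\section{The proofs of the results in arbitrary characteristic}\label{anyp}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h$ be an arc centered at $0$. Let $F$ be the smallest face containing the $e_i$ with $h(e_i)\not\equiv0\bmod t^r$. Replacing $h$ by zero outside $F$ gives an arc of $Z^{\Lambda_F}$ with the same jet. The set on which this arc is non-zero is cut out by a face, so it is all of $\Lambda_F$. Hence the jets with a given $F\neq0$ are the jets of the orbits of $\Lambda_F$ for which $(\nu,r)$ is admissible. The face $F=0$ gives the zero jet.

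By the proof of Theorem \ref{jets}, two orbits have the same jets if they have the same $(a_1,\dots,a_n)$, and disjoint sets of jets otherwise. That theorem now gives the first assertion. The vectors $\pi(x_\rho)$, for $\rho\subset\t_C$, belong to $\Gamma$ and generate $\kappa$. So (\ref{denominator}) follows from (\ref{sumcells}) and Theorem \ref{gf}(i).
\end{proof}

\begin{remark}
The same proof applies to the global series $\sum_s[j_s(H(Z^\Lambda))]T^s$, if all $\nu\in\s$ are allowed in the definition of an admissible point. So Theorem \ref{main} holds for this series too. In \cite{CG} it is described for normal $Z^\Lambda$ and $p=0$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{compare}]
Write $D^p$ and $D^0$ for the two functions $D$, and $s_l$ for the singular values in characteristic $p$. At a lattice point, Lemma \ref{singular} gives
\[
D^p\leq\sum_l\lceil s_l\rceil\leq\sum_la_{i_l}\leq D^0.
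\]
The index set in (\ref{formula}) does not depend on $p$. Evaluating at $\L=2$, we see that the two series agree if and only if $\sum\lceil s_l\rceil=D^0$ at all admissible lattice points of all $\Lambda_F$. By homogeneity this means $D^p=D^0$ at these points.

Consider $\Lambda$ itself, the other faces being treated alike. For $r\gg0$ the numbers $dr-D^p$ and $dr-D^0$ are the values at $\nu$ of the support functions of $\J_{d,p}$ and $\J_d$. So the condition is necessary. Conversely, suppose that it holds. For generic $\nu$ there is only one basis of generators attaining $o_d(\nu)$, so its determinant is prime to $p$. Order it by increasing values of $\nu$. Then all $q_l$ equal $1$, and one of its initial segments attains $D^0(\nu,r)$. By continuity $D^p\geq D^0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orderd}]
For a cell of rank $k$ the cone $\kappa$ lies in a space of dimension $k+1$, on which $D_I-\a r$ is a non-zero form. By Theorem \ref{gf}(ii),
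\begin{equation}\label{rankbound}
\text{a cell of rank $k$ contributes poles of order at most $k$.}
\end{equation}
This gives the bound $d$. We have $D(0,1)=d$, because the $e_i$ generate $M$. For $\a=d$ the only non-zero level face is the ray of $(0,1)$, in the cells of rank $d$. No monomial has negative depth. By Theorem \ref{gf}(iii), $S_1^+(T\Pg)$ is the product of $(1-\L^{-1})^d$ and a non-zero series with non-negative coefficients. So $\ord_d\Pg=1$.

(i) Only the cells of rank $d$ matter. Let $\t$ be a level face of dimension $d$ of the cone of such a cell, or a cone as in the statement. In both cases $\t$ spans the hyperplane $D_I=\a r$, for some $I$ of length $d$ which is optimal on $\t$. The vector $\sum e_{i_l}/q_l$ is interior to $\s^\vee$ and is not proportional to any $e_{i_l}$. So this hyperplane contains no facet of $\hat\s$, and no $c_l$ vanishes on it. Therefore the interior points $x=(\nu,r)$ of $\t$ have rank $d$ and are interior to $\hat\s$. This proves necessity. If $p=0$ we would get $\a=d$ by Section \ref{convex}, hence $\nu=0$, which is impossible.

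For sufficiency we compute the contribution of $\t$ to $S_d^+$, omitting the factor $(1-\L^{-1})^d$. Let $\eta$ be a primitive form on $\hat N$ vanishing on $\t$. Let $\t_\pm$ be the adjacent maximal cones, with $\pm\eta\geq0$ on $\t_\pm$. We have $\a r-D=b_\pm\eta$ on $\t_\pm$. Both forms $b_\pm\eta$ are positive at $(\nu,0)$, so we may assume that $b_\pm>0$. Since $D$ is convex and not linear across $\t$, we have $b_+<b_-$.

The group $G$ of Theorem \ref{gf} is the same for $\t$ and $\t_\pm$. Each hyperplane $\eta=j$, $j\in\Z$, contains the same number of cosets of $G$. For the weight attached to $\t_\pm$ they have depth $b_\pm j+O(1)$. In the expansion by increasing depth the sum over $j\geq0$ is unchanged. The sum over $j<0$ becomes minus the sum over $j\geq0$ of the weights attached to $\t_-$. Now take the mean of the coefficients in each depth, and add these means up to depth $u$. The result is
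\[
c\,(b_+^{-1}-b_-^{-1})\,u+O(1),\qquad\text{with }c>0.
\]
The leading term is positive for every $\t$, so the symbol is not zero.

(ii) For $0<\a<1$ the preceding argument applies. For $\a=0$ the level ray is spanned by $(1,e_1)$. With $q=|e_1|^{-1}$ we get
\[
S_1^-(T\Pg)=\delta(T)+(\L-1)\,\delta(T^{e_1})\,\frac{T+\dots+T^q}{1-\L T^q}.
\]
This is zero if $q=e_1$. Otherwise its part of depth zero is not zero.
\end{proof}

\section{The proofs of the results in characteristic zero}\label{zero}

Let $p=0$, $d\geq2$ and $0\leq\a\leq d-1$. Put $\beta=d-1-\a$, $w=\L^{-1}$ and $z=\L^{d-1}T$. The monomial $w^iz^j$ has depth $i-\beta j$. We identify a series in $w,z$ with a function of $(i,j)\in\Z^2$. We use the notation
\[
\langle\chi,\chi'\rangle=1+\frac\chi{1-\chi}+\frac{\chi'}{1-\chi'}=-\langle\chi^{-1},\chi'^{-1}\rangle.
\]

A point $(\mu,r')$ has rank $d$ if and only if $r'>\phi_d(\mu)$, and then $D=dr'-o_d(\mu)$. Let $\t$ be a level face of the cone of a cell of rank $d$, and let $(\nu,r)$ be interior to $\t$. As $\a\neq d$, its rank is less than $d$, so $r=\phi_d(\nu)$. Apply Theorem \ref{gf}(iii) and sum first over $r'$. The cells of rank $d$ together contribute at $\t$ the term
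\begin{equation}\label{full}
(1-w)^d\frac z{w-z}\;v_\t\,\delta_\t\sum_\mu w^{o_{d-1}(\mu)}z^{\phi_d(\mu)}.
\end{equation}
Here $\mu$ runs through the lattice points of $\inte\s+\R\t'$ modulo $N\cap\R\t'$, where $\t'$ is the projection of $\t$ to $N_\R$. The functions $o_{d-1}$ and $\phi_d$ are given by their expressions near $\nu$.

\begin{proof}[Proof of Theorem \ref{top}(i)]
On a ray of $\hat\Sigma$ with $r>0$, either $\nu=0$ or the rank is less than $d$. This gives the range of the exponents. For $\a=0$ all $c_l$ vanish on a level face of $\kappa$, so its dimension is at most one.

Let $\a=d-1$. At an interior point $x$ of a non-zero level face of some $\t_C$ the rank is less than $d$. As $D=(d-1)r$, it equals $d-1$ and $\nu$ vanishes on $V_x$. So $V_x$ is spanned by a facet $F$ of $\s^\vee$, and $C$ has rank $d$. The face is the ray of $(\nu_F,B_F)$, where $\nu_F$ is the primitive normal of $F$ and $B_F$ is its least positive value on $\Lambda$. The only other contributions are the simple poles of the $P(\Lambda_F)$. Hence the order is at most one.

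Let $o_F$ be the function $o_{d-1}$ of $\Lambda_F$. Let $h_F(\mu)$ be the least value of $\mu$ on the generators with $\nu_F=B_F$. By (\ref{full}), $S_1^+(T\Pg)$ equals
\[
(1-w)^{d-1}\sum_F\Big(\delta(z)\sum_{\mu\in(\Z\Lambda_F)^*}w^{o_F(\mu)}-\frac{1-w}{1-w/z}\,\delta(z^{B_F})\sum_{\mu\in N/\Z\nu_F}w^{o_F(\mu)}z^{h_F(\mu)}\Big),
\]
where $\mu$ is positive on $F\setminus0$. Taking the mean in each depth replaces $\delta(z^B)z^j$ by $1/B$. Since $N/\Z\nu_F\subset(\Z\Lambda_F)^*$, each bracket becomes a series with non-negative coefficients. This series is zero only if $B_F=1$ and $\Z\Lambda_F=M\cap\R F$. In that case the bracket itself is zero. These two conditions say that $\Lambda+\Z\Lambda_F=\{u\in M\mid\nu_F(u)\geq0\}$, that is, $Z^\Lambda$ is smooth along the orbit of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}(ii)]
We compute $S^\pm_{d-1}(T\Pg)$. By Theorem \ref{orderd} and (\ref{rankbound}), the proper faces $F$ and the cells of rank at most $d-2$ do not contribute.

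{\em Cells of rank $d$.} Let $\t$ be a level face of dimension $d-1$, and $x$ an interior point of it. Its rank is less than $d$. If it were less than $d-1$, there would be two top generators independent modulo $V_x$, and their equations (\ref{high}) would define $\R\t$. For $I\in\I(x)$ the form $D_I-\a r$ would be a combination of these. This forces $e_I=0$ and $\a=0$. So $\t$ is critical.

Near a critical cone we have $o_{d-1}(\mu)=\mu(e)$ and $\phi_d(\mu)=\min(\mu(f),\mu(f'))$. Choose $\mu_0\in N$ generating $N/(N\cap(f-f')^\perp)$, with $\mu_0(f)<\mu_0(f')$. The sum in (\ref{full}) is $\langle\chi,\chi'\rangle$, where
\[
\chi=w^{\mu_0(e)}z^{\mu_0(f)},\qquad\chi'=w^{-\mu_0(e)}z^{-\mu_0(f')}.
\]
By Lemma \ref{structure} we have $e-\beta f=\lambda'(f'-f)$. So the depth of $\chi$ has the sign of $\lambda'$, and likewise the depth of $\chi'$ has the sign of $\lambda$. If $\t$ is two-sided both are positive. If $\t$ is one-sided then $\lambda'>-\lambda>0$.

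{\em Cells of rank $d-1$.} Let $\varphi$ be a level face of dimension $d-1$ of $\pi(\t_C)$, and let $\t$ be its preimage in $\t_C$. As $\a\neq0$, no $c_l$ vanishes on the hyperplane spanned by $\varphi$. So the interior points $x$ of $\t$ have rank $d-1$, and $\t$ is critical by Lemma \ref{structure}. All members of $\I(x)$ define the same form $D_I$, hence $\I(x)=\I$ and $C$ is the cell of $x$. Moreover
\[
\t_C+\R\t=\{(\mu,r')\mid\mu(f)\geq r',\ \mu(f')\geq r'\}.
\]
If $\t$ is one-sided, $\pi$ maps this set onto the whole space, so $\pi(\t)$ is not a face. If $\t$ is any two-sided critical cone, its interior points are admissible and the image is the half-space $\mu(e)\geq\beta r'$. Thus the faces $\varphi$ correspond to the two-sided critical cones.

For such a cone $\pi$ is injective on $\R\t$, and $G=\pi(\hat N\cap\R\t)$. By Lemma \ref{stable}, $E_C+G$ is the image of the set of all lattice points of $\t_C+\R\t$. It is therefore given by $r'\leq h(\mu)$, where
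\[
h(\mu)=\max_{\mu'\in\mu+N\cap V^\perp}\min(\mu'(f),\mu'(f')).
\]
The sum over $(E_C+G)/G$ is $W_\t/(1-z^{-1})$, with $W_\t=\sum_\mu w^{\mu(e)}z^{h(\mu)}$. Here $\mu$ runs through representatives of the finite group
\[
N/(N\cap V^\perp+N\cap(f-f')^\perp),
\]
which is trivial if and only if $\t$ is split. The zero class gives the term $1$. The other terms have positive depth, because $\mu(e)\geq\beta\min(\mu(f),\mu(f'))$, with equality only if $\mu(f)=\mu(f')$.

{\em Conclusion.} Put
\[
\U=\sum_\t v(\t)\delta(w^Az^B)\langle\chi,\chi'\rangle,\qquad\W=\sum_{\t\text{ two-sided}}v(\t)\delta(w^Az^B)W_\t.
\]
Since $\langle w,z^{-1}\rangle=(w-z)/((1-w)(1-z))$, the two symbols are the expansions of
\begin{equation}\label{total}
(1-w)^d\frac z{w-z}\,\U+\frac{(1-w)^{d-1}}{1-z^{-1}}\,\W=(1-w)^d\frac z{w-z}\big(\U-\langle w,z^{-1}\rangle\W\big).
\end{equation}
Suppose that the order is less than $d-1$, and expand by decreasing depth. Then $\U$ has no term of positive depth, and $\langle w,z^{-1}\rangle$ is $-1$ plus terms of negative depth. So $\W$ has no term of positive depth. Its summands have non-negative coefficients, hence all two-sided cones are split.

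Assume now that they are split, so that $W_\t=1$, and expand by increasing depth. If $\chi$ has positive depth, $\delta(w^Az^B)\chi/(1-\chi)$ is the restriction of $\one_{\Delta(e,f)}$ to the half-plane $i>\beta j$. The same holds for $\chi'$, $w$ and $z^{-1}$, with the lattices $\Delta(e,f')$, $\Z\times B\Z$ and $A\Z\times\Z$. In the one-sided case we use $1+\chi'/(1-\chi')=-\chi'^{-1}/(1-\chi'^{-1})$. Thus $\U-\langle w,z^{-1}\rangle\W$ is the restriction of $\sum v(\t)\Theta_\t$ to this half-plane. A periodic function on $\Z^2$ which vanishes on a half-plane is zero. The result follows from (\ref{symbol}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
We show that (\ref{balance}) fails as soon as there is a critical cone. For a one-sided cone the indices of $\Delta(e,f)$ and $\Delta(e,f')$ have ratio $-\lambda'/\lambda>1$, so $\Theta_\t$ has negative mean. This settles the case in which all the cones are one-sided.

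Otherwise fix a two-sided cone. Its number $B$ exceeds $1$, since $A/B=\beta\notin\Z$. Multiply the left side of (\ref{balance}) by $\zeta^j$, where $\zeta$ is a primitive $B$-th root of unity, and take the mean. As the generators are primitive, all the lattices $\Delta$ project onto the second factor $\Z$. So do the lattices $A'\Z\times\Z$, and all these contribute zero. Each term $-\one_{\Z\times B'\Z}$ contributes a number $\leq0$, which is negative for the chosen cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Only $\a=0$ remains. Here $\beta=1$ and $wz=T$. The compact edges of the Newton polygon of $\J_1$ form a path. For an inner vertex $e$ of the path let $g_e$ be the largest integer dividing $e$ in $M$. For an end vertex, which lies on a ray $F$, let $g_e$ be the multiplicity of $Z^{\Lambda_F}$. In both cases $e\in g_eM$, so $g_e$ divides the number $A$ of each adjacent edge.

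The cells of rank one correspond to the inner vertices. For such a cell $E_C+G$ is given by $r'>\mu(e)$, so it contributes $(1-w)\delta(T^{g_e})z/(1-z)$ to the symbol. The two curves $Z^{\Lambda_F}$ contribute the same expression for the end vertices. The face $F=0$ contributes $\delta(T)=\delta(T)(1-w)/(1-z^{-1})$.

The level rays of the cells of rank two are spanned by the vectors $(\nu,A)$, where $\nu$ is the primitive normal of a compact edge. Let $e,e'$ be the ends of the edge, and $f,f'$ the generators next to them on it. Near $\nu$ the pair $(o_1,\phi_2)$ is $(\mu(e),\mu(f))$ on one side and $(\mu(e'),\mu(f'))$ on the other. So the sum in (\ref{full}) is $\langle\chi,\chi'\rangle$, for two monomials of negative depth. The symbol is again (\ref{total}), now with
\[
\U=-\sum_{\text{edges}}\delta(T^A)\langle\chi^{-1},\chi'^{-1}\rangle,\qquad\W=\delta(T)-\sum_e\delta(T^{g_e}).
\]
Expand by increasing depth, and consider depth zero first. The symbol vanishes if and only if
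\begin{gather}
\delta(T)+\sum_{\text{edges}}\delta(T^A)=\sum_e\delta(T^{g_e}),\label{first}\\
\sum_{\text{edges}}\big(\one_{\Delta(e,f)}+\one_{\Delta(e',f')}-\one_{A\Z\times\Z}-\one_{\Z\times A\Z}\big)=0.\label{second}
\end{gather}

Suppose that both hold. The index of $\Delta(e,f)$ is $A$ times the lattice length of $[e,f]$. So taking means in (\ref{second}) gives (a). The series $\delta(T^c)$ are linearly independent. Hence by (\ref{first}) the list of the $g_e$ is the list of the $A$ with an extra $1$. Choose a vertex with $g_e=1$, and on each edge call $e$ the end farther from it along the path. As $g_e\mid A$ and the two lists have the same product, $g_e=A$ for every edge. Then $e/A$ and $f-e$ form a basis of $M$, in which $e'=(A,\ell)$ and $f'=(A,\ell-1)$. So
\begin{equation}\label{lattices}
\Delta(e,f)=A\Z\times\Z,\qquad\Delta(e',f')=\Z(A,A)+\Z(\ell,\ell-1).
\end{equation}
Evaluating (\ref{second}) at $(1,0)$ gives $\ell\equiv1\bmod A$ for every edge. In particular every $e'$ is primitive. If $A>1$, the vertex $e$ is therefore not the near end of another edge, so it is an end of the path. This is (b).

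Conversely, assume (a) and (b). Each edge has an end $e$ with $g_e=A$, and its other end is primitive. This gives (\ref{first}). By (\ref{lattices}) each term of (\ref{second}) is zero.
\end{proof}

\section{Computation of all the orders}\label{computing}

A {\em short sum} is a rational linear combination of fractions, each with a monomial as numerator and a bounded number of binomials as denominator. In fixed dimension the following can be done in polynomial time:
\begin{itemize}
\item counting the lattice points of a rational polytope \cite{Ba};
\item writing as a short sum the generating function of the image of the set of lattice points of a rational polyhedron, under an integral linear map which sends the polyhedron into the positive orthant (\cite[Theorem 1.7]{BW} for polytopes, \cite[Theorem 1.1 and its proof]{NP} in general);
\item making a monomial substitution in a short sum, if its image is not contained in the polar set \cite[Theorem 2.6]{BW}.
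\end{itemize}

\begin{proof}[Proof of Theorem \ref{algo}]
For fixed $d$ the faces, sequences, fans and cells can be listed in polynomial time. By Lemma \ref{stable} a cell is obtained from $\t_C$ by removing some faces. So $C\cap\hat N$ is the set of lattice points of a polyhedron. Add integer variables $b_l$ with $c_l\leq b_l\leq c_l+1-q_l^{-1}$, and map to $(\nu(e_{i_1}),\dots,\nu(e_{i_k}),\sum b_l,r)$. In the generating function of the image substitute $(1,\dots,1,\L,T)$. This is allowed, as the series converges near such a point for small $T$. By (\ref{sumcells}) we obtain $\Pg$ as a short sum, with at most $s$ binomials in each fraction.

Fix a candidate $\a$ from (\ref{denominator}) and $0\leq m\leq d$. We test whether $\ord_\a\Pg\leq m$. Complete $y$ to a basis $\xi,y$ of the group of monomials. Rewrite each binomial as $1-y^c$ or $1-\xi^cy^{c'}$, with $c>0$. Let $Q$ be the product of the numbers $c$ of the first kind, and $\Pi$ the product of the binomials of the second kind. Expand $R=(1-y^Q)^m\Pg$ as $\sum R_i(y)\xi^i$.

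The function $\Pi R$ is a Laurent polynomial in $\xi$, with degrees in an explicit interval $[-u,u]$. The polynomial $\Pi$ is a unit of $\Q[y^{\pm1}][[\xi]]$. So $\ord_\a\Pg\leq m$ if and only if $R_{-u},\dots,R_u$ are Laurent polynomials. Each $(1-y^Q)^sR_i$ in this range is a Laurent polynomial, of degree less than an explicit $u'$. Hence the condition is that the coefficient of $\xi^iy^j$ in $R$ vanishes for $-u\leq i\leq u$ and $u'\leq j\leq u'+sQ$. The numbers $u,u',Q$ have polynomial bit length. Expanding the geometric series, the sum of the squares of these coefficients is a linear combination of numbers of lattice points of polytopes of dimension at most $2s+2$, one for each pair of fractions. So it can be computed in polynomial time.

For the second assertion consider the normal surface $X_1X_2=X_3^{2B}$, with $B\geq2$. It has one critical ray, which is two-sided and split, with $e=(1,0)$ and $f,f'=(B,\pm1)$. By Theorem \ref{surface} its pole exponents are $2$ and $1-1/B$. For $r\gg0$ the coefficient of $T^r$ in $T\Pg$ is therefore
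\[
a_B(\L)\,\L^{2r}+b_B(r,\L)\,\L^{(1-1/B)r},
\]
with $b_B$ periodic in $r$. Expanded in decreasing powers of $\L$, the two terms are the coefficients of $T^r$ in the two symbols $S_1^+$. So $a_B>0$ for real $\L\gg0$. At $1-1/B$ the symbol (\ref{total}) is
\[
(1-w)^2\frac z{w-z}\,\delta(wz^B)\Big(\frac{z^{-1}}{1-z^{-1}}-\frac w{1-w}\Big).
\]
Its part of least depth is $-z^{-1}\delta(wz^B)$. So $b_B<0$ for $r\equiv-1\bmod B$ and $\L\gg0$.

Given positive integers $n_1,\dots,n_m$, put $Q=2(\sum n_i)\prod n_i$ and take the product of the surfaces with $B_i=Q/n_i$. Its coefficients are the products of those of the factors. They are sums of terms with exponents $2m-\#J-\sum_{i\in J}n_i/Q$, for $J\subset\{1,\dots,m\}$. Subsets with the same exponent have the same cardinality. Their terms have the same sign for $r\equiv-1\bmod Q$ and $\L\gg0$, so they do not cancel. Thus, for $0\leq t\leq\sum n_i$, the number $2m-k-t/Q$ is a pole exponent if and only if $k$ of the $n_i$ have sum $t$. This form of the subset sum problem is NP-complete.
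\end{proof}

\section{Generating functions of stable subsets of cones}\label{genfun}

Let $Y$ be a lattice and $\kappa\subset Y_\R$ a rational polyhedral cone. Let $r$ be an integral linear form, positive on $\kappa\setminus0$, and let $D$ be a rational linear form. Let $\Gamma\subset\kappa\cap Y$ be a finitely generated monoid which generates $\kappa$ and on which $D$ is integral. Suppose that each $x\in Y$ has a {\em weight} $\wt(x)$, a monomial in $\L$ and $T$, such that $\wt(0)=1$ and
\[
\wt(x+\gamma)=\wt(x)\,\L^{D(\gamma)}T^{r(\gamma)}\qquad\text{for }\gamma\in\Gamma.
\]
Let $E\subset\kappa\cap Y$ satisfy $E+\Gamma\subset E$, and put $F_E=\sum_{x\in E}\wt(x)$.

For a non-zero level face $\varphi$ of $\kappa$ let $G=G_\varphi$ be the group generated by $\Gamma\cap\varphi$. Let $\delta_\varphi$ be the sum of the distinct monomials in $\wt(G)$. Let $v_\varphi$ be the volume of $\varphi\cap\{r=1\}$ for the lattice $G\cap\{r=0\}$.

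Sums of weights over subsets of $Y/G$ are understood as rational functions. Namely, suppose that the formal sum of the elements, multiplied by $\prod(1-[\gamma_i])$, is a finite sum $\sum n_b[b]$, where the $\gamma_i\in\Z\Gamma$ have weights of non-zero depth. Then the value is $\sum n_b\wt(b)/\prod(1-\wt(\gamma_i))$. By cross-multiplication, its product with $\delta_\varphi$ is independent of the choices.

Part (i) below is a variant of \cite[Theorem 12.4]{CG}.

\begin{The}\label{gf}
\begin{enumerate}
\item[(i)] If $\gamma_1,\dots,\gamma_t\in\Gamma\setminus0$ generate $\kappa$, then $F_E\prod(1-\wt(\gamma_i))$ is a Laurent polynomial with integer coefficients.
\item[(ii)] If all level faces of $\kappa$ have dimension at most $m$, then $\ord_\a F_E\leq m$.
\item[(iii)] In that case, for $m\geq1$, the symbols $S_m^\pm(F_E)$ are the two expansions of
\[
\sum_{\varphi\text{ level},\ \dim\varphi=m}v_\varphi\,\delta_\varphi\sum_{x\in(E+G_\varphi)/G_\varphi}\wt(x).
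\]
\end{enumerate}
\end{The}
\begin{proof}
(i) The set $\kappa\cap Y$ is a finite union of translates of $\sum\N\gamma_i$. So $E$ spans a finitely generated bigraded module over a polynomial ring in $t$ variables. Its Hilbert series is $F_E$.

(ii) For each non-zero face $\psi$ choose $\gamma_\psi\in\Gamma$ interior to $\psi$, with weight of non-zero depth unless $\psi$ is level. Then $\kappa$ is the disjoint union of the open simplicial cones $\sum\R_{>0}\gamma_\psi$ attached to the chains of faces. The lattice points of such a cone form finitely many copies of $\N^l$, and $E$ meets each copy in an upward closed set. By Dickson's lemma such a set, and also a difference of two of them, is a finite disjoint union of translates of coordinate submonoids. A chain has at most $m$ level members, which proves (ii).

(iii) Only the chains with $m$ level members contribute. They consist of a complete flag of a level face $\varphi$ of dimension $m$, followed by non-level faces $\psi_1<\dots<\psi_l$.

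A multiple of $\gamma_\varphi$ is a positive integral combination of all the generators of $\Gamma\cap\varphi$. Hence $x\in E+G$ if and only if $x+j\gamma_\varphi\in E$ for $j\gg0$. So $(E+G)\setminus E$ contains no translate of $\N\gamma_\varphi$, and replacing $E$ by $E+G$ in the cone of our chain does not change the symbol. We may also add the points of $E+G$ in the cones obtained from the other chains of faces of $\varphi$, since they give order less than $m$. We are left with the sets
\[
(E+G)\cap\Big(\varphi+\sum_i\R_{>0}\gamma_{\psi_i}\Big).
\]

As the chain $\psi_1<\dots<\psi_l$ varies, the sets $(E+G)\cap(\R\varphi+\sum\R_{>0}\gamma_{\psi_i})$ partition $E+G$. Each is a finite disjoint union of sets $b+G+\sum_{i\in J}\N\gamma_{\psi_i}$. Replacing $\R\varphi$ by $\varphi$ restricts the element of $G$ to a translate of $\varphi$. For $j\in r(G)$, the number of points of $G$ in this translate with $r=j$ is asymptotic to $v_\varphi j^{m-1}$. So the piece has symbol $v_\varphi\delta_\varphi\wt(b)/\prod_{i\in J}(1-\wt(\gamma_{\psi_i}))$. Adding the pieces gives (iii).
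\end{proof}

\section{Examples}\label{examples}

\begin{Exam}[Order $d$]\label{exp}
Let $p>0$. Let $\Lambda\subset\Z^d$ be generated by the first $d-1$ unit vectors, $(0,\dots,0,p)$ and $(p,\dots,p,p+1)$. Put $\bar\nu=\sum\nu_i$. Near a point with all $\nu_i>0$ and $p^2\bar\nu=(p-1)r$, the rank is $d$ and the construction in Lemma \ref{singular} selects the unit vectors first. It gives
\[
D=(d-1)r-\bar\nu+\max(r/p,\ r-p\bar\nu).
\]
By Theorem \ref{orderd} the exponent $d-1+p^{-2}$ has order $d$. In characteristic zero no exponent lies in the open interval $(d-1,d)$. For $d=1$ and $p=2$ this is the cusp, and (\ref{formula}) gives
\[
\Pg=\frac{1+(1-\L)T+(\L-\L^2)T^3-\L T^4}{(1-\L T)(1-\L T^4)}.
\]
\end{Exam}

In the remaining examples $p=0$.

\begin{Exam}[Order $d-1$]\label{ex0}
Let $u_1,\dots,u_{d-1},f$ be a basis of $M$, and put $e=\sum u_i$ and $f'=3e-f$. The vectors $u_i,f,f'$ define the normal hypersurface $XX'=(X_1\cdots X_{d-1})^3$. The equations $\nu(f)=\nu(f')=r$ define a two-sided critical cone. It is not split, since $f-f'=2f-3e$. So the exponent $d-5/3$ has order $d-1$.

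Take $d=3$. A pair in $B(\Lambda)$ with ratio $4/3$ comes from a ray with $\phi_1+\phi_2=2\phi_3/3$. On such a ray two generators take the value $\phi_3$, and the relation $f+f'=3e$ forces them to be $f$ and $f'$. The coordinates of $\nu$ are then among $(0,2,3)$, $(1,1,3)$ and $(2,0,3)$. All of them give the pair $(4,3)$, while the pole is double. So the product over $B(\Lambda)$ in \cite[Theorem 4.9]{CG} has to be read with multiplicities.
\end{Exam}

\begin{Exam}[A facet which gives no pole]
Let $\Lambda$ be generated by $e=(1,0)$, $f=(B,1)$ and $f'=(B,-B)$, with $B\geq2$. The only critical ray is given by $\nu=(1,0)$. It has exponent $1-1/B$, and it is two-sided and split, with $A=1$. Since $\Delta(e,f)=\Z^2$ and $\Delta(e,f')=\Z\times B\Z$, we get $\Theta_\t=0$. So $1-1/B$ is not a pole exponent of the surface $X_1^BX_2=X_3^{B(B+1)}$.
\end{Exam}

\begin{Exam}[Two facets which cancel]
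Let $\Lambda$ be generated by $(0,2)$, $(1,1)$, $(1,0)$, $(4,-1)$ and $(15,-4)$. It has three critical rays:
\[
\begin{array}{c|c|c|c|c|l}
\nu&\a&e&f&f'&\text{type}\\\hline
(1,1)&1/2&(1,0)&(0,2)&(1,1)&\text{one-sided}\\
(2,3)&3/5&(1,0)&(1,1)&(4,-1)&\text{two-sided, not split}\\
(2,7)&1/2&(4,-1)&(1,0)&(15,-4)&\text{two-sided, split}
\end{array}
\]
The first ray has $\Theta_\t=\one_{\Z\times2\Z}-1$ and the third has $\Theta_\t=1-\one_{\Z\times2\Z}$. The first configuration alone gives a pole of the Whitney umbrella, and the third gives a pole of $X_1X_2=X_3^4$. Here they cancel, and the pole exponents are exactly $0$, $3/5$, $1$ and $2$.
\end{Exam}

\end{document}
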